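\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\overline\partial}
\newcommand{\ip}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}
\newcommand{\LL}{\mathbf L_2(\mathbb D;\mathbf S_m)}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the singular value decomposition for the 2D fan-beam Radon transform of tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

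\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Kazantsev and Bukhgeim on the singular value decomposition (SVD) of the fan-beam Radon transform $\D_m$ of symmetric tensor fields of any rank $m$ in the unit disc. The $n$th order complex derivatives of $(1-|z|^2)^n$, multiplied by monomials in $dz$ and $d\overline z$, form an orthogonal basis of all square integrable tensor fields. This basis splits into finite blocks whose members differ by potential fields. The singular values, the singular fields, their completeness among solenoidal fields and the kernel of $\D_m$ are read off from these blocks. The proof is self-contained. It does not use the divergence equations, the Helmholtz decomposition or properties of Jacobi polynomials.
\end{abstract}

\section{Introduction}

Acoustic imaging of a flow measures line integrals of a vector field, and line integrals of fields of higher rank occur in the study of weakly anisotropic media. Such data determine only the solenoidal part of the field. A singular value decomposition shows how to recover this part and how errors in the data are amplified.

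The general theory is presented in \cite{Shar}. The SVD of the scalar transform is classical \cite{Corm,Marr,Louis}, and later derivations can be found in \cite{Xu,Mon20}. For arbitrary rank it was obtained by Kazantsev and Bukhgeim \cite[Theorem 3]{KB04}. Ranks one and two were treated again through potentials in \cite{DELS,DP}, and through ridge polynomials in \cite{KB06}, where an extension to higher rank is indicated. In \cite{Mon16,KM} the range is described for every rank by iterating an elliptic decomposition, but the field reconstructed there is in general not the solenoidal one. For arbitrary rank, the proof in \cite{KB04} is the only one known to us.

That proof works inside the solenoidal subspace. It establishes a differential representation, an elliptic system and boundary values for Zernike polynomials, whose orthogonality is quoted. It then solves the divergence equations in polynomials and transforms each real family of solutions. Completeness rests on the density of polynomial solenoidal fields, which is stated without proof in \cite[Section 3.6]{KB04}. The passage to arbitrary fields rests on the Helmholtz decomposition for tensors.

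In this article we work in the whole space of tensor fields, where an orthogonal basis is available at once. With respect to this basis $\D_m$ is an orthogonal sum of operators of rank one, so the SVD is obtained before solenoidality is considered. One identity, which expresses that two partial derivatives commute, gives both the transform of the basis and the completeness of the singular fields. No differential equation has to be solved, and the density statement becomes a consequence. Beyond integral calculus and elementary Hilbert space theory we use only the Weierstrass approximation theorem.

Several ingredients come from earlier work. The Rodrigues formula \eqref{rod} and its use to prove orthogonality are classical, see \cite{Wu,DX}. The polynomials $X^{n,k}$ and the recurrence in the proof of Theorem~\ref{th2} are those of \cite[Theorem 2]{KB04}. Here their properties follow directly from \eqref{rod}, and they are used a second time, as tensor potentials. Trading one angular harmonic for the next modulo a potential field is also the method of \cite{Mon16,KM}, where the potential comes from an elliptic boundary value problem. Our contribution is the reduction of the whole theorem to formula \eqref{rod} through Lemmas~\ref{lem2} and~\ref{lem3}.

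Section 2 defines the transform, and Section 3 collects the few facts about tensor fields that we need. Section 4 deals with Zernike polynomials. Section 5 contains the solenoidal basis and the SVD, with the same real singular functions and constants as in \cite{KB04}.

\section{Formulation of the problem}

Put $z=x^1+\ii x^2$ and $\mathbb D=\{|z|<1\}$. We identify a symmetric tensor field $\ba$ of rank $m\ge0$ with the homogeneous polynomial
\[
\ba(z,\theta)=\sum a_{i_1\dots i_m}(z)\,\theta^{i_1}\cdots\theta^{i_m},\qquad \theta\in\mathbb R^2 .
\]
The Hilbert space $\LL$ of such fields has the inner product
\[
\ip{\ba}{\mathbf b}=\iint_{\mathbb D}\langle\ba,\mathbf b\rangle\,dx^1dx^2,
\qquad
\langle\ba,\mathbf b\rangle=\sum a_{i_1\dots i_m}\overline{b_{i_1\dots i_m}} .
\]
Complex values are allowed until Theorem~\ref{th3}. Conjugation, $\Re$ and $\Im$ act on the Cartesian components $a_{i_1\dots i_m}$.

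For angles $\beta,\varphi$ taken modulo $2\pi$ we write $\gamma=\beta-\varphi$ throughout. The \emph{fan-beam Radon transform} of $\ba$ is
\begin{equation}\label{fan}
[\D_m\ba](\beta,\varphi):=\int_0^{2\cos\gamma}\ba\big(e^{\ii\beta}-le^{\ii\varphi},\theta\big)\,dl,
\qquad \theta=(\cos\varphi,\sin\varphi).
\end{equation}
The integral is oriented, and it runs along the chord with end points
\[
t=e^{\ii\beta}=e^{\ii\varphi}e^{\ii\gamma},\qquad \tau=-e^{\ii\varphi}e^{-\ii\gamma}.
\]
The substitution $l\to-l$ gives $[\D_m\ba](\beta,\varphi+\pi)=(-1)^{m+1}[\D_m\ba](\beta,\varphi)$. This is the rule by which the transform is extended to $\cos\gamma<0$ in \cite{KB04}, so \eqref{fan} is the same operator
\[
\D_m:\LL\to L_2([0,2\pi)\times[0,2\pi)).
\]
The problem is to find its SVD, that is, orthonormal systems $\{\bU_i\}$, $\{V_i\}$ and positive numbers $\sigma_i\to0$ such that $\D_m\ba=\sum_i\sigma_i\ip{\ba}{\bU_i}V_i$ for all $\ba$.

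\section{Preliminaries}

\subsection{Boundedness of the transform}

By the Cauchy--Schwarz inequality, $|\D_m\ba|^2$ is at most $2|\cos\gamma|$ times the integral of $\langle\ba,\ba\rangle$ over the chord. Fix $\varphi$. The chord lies at signed distance $p=\sin\gamma$ from the origin, $|dp|=|\cos\gamma|\,d\beta$, and $p$ covers $[-1,1]$ twice as $\beta$ goes round the circle. Fubini's theorem gives $\int_0^{2\pi}|\D_m\ba|^2d\beta\le4\|\ba\|^2$, and hence
\begin{equation}\label{bound}
\|\D_m\ba\|^2\le8\pi\|\ba\|^2 .
\end{equation}

\subsection{Tensor fields in complex coordinates}

The covectors $dz$ and $d\overline z$ correspond to the linear forms $w=\theta^1+\ii\theta^2$ and $\overline w$. They are orthogonal and have squared norm $2$. The monomials
\[
\be_j:=w^{m-j}\,\overline w^{\,j},\qquad j=0,\dots,m,
\]
form a basis of the symmetric tensors of rank $m$. The tensor $\be_j$ is the mean of the $\binom mj$ different tensor products of $m-j$ factors $dz$ and $j$ factors $d\overline z$. All such products are mutually orthogonal, of squared norm $2^m$. Therefore
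\begin{equation}\label{ej}
\langle\be_j,\be_{j'}\rangle=2^m\binom mj^{-1}\delta_{jj'} .
\end{equation}
In \eqref{fan} the factor $w=e^{\ii\varphi}$ is constant on the chord, so for a scalar function $u$
\begin{equation}\label{shift}
\D_m(u\,\be_j)=e^{\ii(m-2j)\varphi}\,\D_0u .
\end{equation}

\subsection{Potential and solenoidal fields}

Let $\partial=\partial/\partial z$ and $\db=\partial/\partial\overline z$. The symmetrized derivative of a field $\bv$ of rank $m-1$ is the field of rank $m$ given by
\[
d\bv=\theta\cdot\nabla\bv=(w\partial+\overline w\db)\bv .
\]
If $\bv$ is smooth in the closed disc, integration along the chord gives
\begin{equation}\label{ftc}
[\D_m d\bv](\beta,\varphi)=\bv(t,\theta)-\bv(\tau,\theta).
\end{equation}
As in \cite{KB04}, a field $\ba\in\LL$ is \emph{solenoidal} if $\ip{\ba}{d\bv}=0$ for all smooth $\bv$ compactly supported in $\mathbb D$. These fields form a closed subspace $\bH$. For $m=0$ we take $\bH=L_2(\mathbb D)$. From now on
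\[
\rho:=1-z\overline z .
\]

\begin{lemma}\label{lem1}
If $\bv$ is a polynomial field divisible by $\rho$, then $\D_md\bv=0$ and $d\bv\perp\bH$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{ftc}. For the second, take a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The fields
\[
d\big(\chi(N\rho)\bv\big)=\chi(N\rho)\,d\bv+N\rho\,\chi'(N\rho)\,(\bv/\rho)\,d\rho
\]
are orthogonal to $\bH$. They are uniformly bounded and tend to $d\bv$ pointwise in $\mathbb D$ as $N\to\infty$, so they converge in $\LL$.
\end{proof}

\section{Zernike polynomials}

We define the Zernike polynomials by the Rodrigues formula
\begin{equation}\label{rod}
Z^{n,k}:=\frac1{n!}\,\partial^k(-\db)^{n-k}\rho^n,\qquad 0\le k\le n .
\end{equation}
In particular $Z^{n,0}=z^n$ and $\overline{Z^{n,k}}=(-1)^nZ^{n,n-k}$. The binomial expansion of $\rho^n$ gives
\[
Z^{n,k}=\sum_{s=0}^{\min(k,n-k)}\frac{(-1)^{k-s}\,(n-s)!}{s!\,(k-s)!\,(n-k-s)!}\,z^{n-k-s}\,\overline z^{\,k-s},
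\]
so these are the polynomials of \cite[Section 4]{KB04}. We shall not need this sum again.

\begin{theorem}\label{th1}
The polynomials $Z^{n,k}$ form an orthogonal basis of $L_2(\mathbb D)$, and $\|Z^{n,k}\|^2=\pi/(n+1)$.
\end{theorem}

\begin{proof}
Let $n\ge n'$. Derivatives of $\rho^n$ of order less than $n$ are divisible by $\rho$, so we can integrate by parts $n$ times without boundary terms:
\[
\ip{Z^{n,k}}{Z^{n',k'}}=\frac1{n!\,n'!}\iint_{\mathbb D}\rho^n\,(-\partial)^{\,n'+k-k'}\,\db^{\,n-k+k'}\rho^{n'}\,dx^1dx^2 .
\]
The polynomial $\rho^{n'}$ has degree $n'$ in each of $z$ and $\overline z$, while the two orders of differentiation add up to $n+n'\ge2n'$. The derivative therefore vanishes unless both orders equal $n'$, that is, unless $n=n'$ and $k=k'$. In that case it equals $(n!)^2$, and the right side is $\iint_{\mathbb D}\rho^n\,dx^1dx^2=\pi/(n+1)$.

By a count of dimensions, the $Z^{n,k}$ with $n\le N$ span all polynomials of degree at most $N$. Completeness follows from the Weierstrass theorem.
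\end{proof}

\subsection{Fan-beam transform of Zernike polynomials}

Omit one derivative in \eqref{rod} and put
\[
X^{n,k}:=\frac1{n!}\,\partial^{k-1}(-\db)^{n-k}\rho^n,\qquad 1\le k\le n .
\]
This polynomial is divisible by $\rho$. Since $\partial$ and $\db$ commute,
\begin{equation}\label{key}
dX^{n,k}=w\,Z^{n,k}-\overline w\,Z^{n,k-1}.
\end{equation}

\begin{theorem}\label{th2}
Let $h_n(\gamma)=\cos[(n+1)\gamma]$ for even $n$ and $h_n(\gamma)=\ii\sin[(n+1)\gamma]$ for odd $n$. Then
\[
[\D_0Z^{n,k}](\beta,\varphi)=\frac2{n+1}\,e^{\ii(n-2k)\varphi}\,h_n(\gamma).
\]
\end{theorem}

\begin{proof}
Formula \eqref{ftc} for the function $z^{n+1}$ reads
\[
(n+1)\,e^{\ii\varphi}\,\D_0z^n=t^{n+1}-\tau^{n+1}=2e^{\ii(n+1)\varphi}h_n(\gamma),
\]
which is the case $k=0$. Applying $\D_1$ to \eqref{key} and using Lemma~\ref{lem1}, we get $\D_0Z^{n,k}=e^{-2\ii\varphi}\,\D_0Z^{n,k-1}$, which gives the other cases.
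\end{proof}

\section{Construction of the solenoidal basis and SVD}

By \eqref{ej} and Theorem~\ref{th1}, the products $Z^{n,l}\be_j$ form an orthogonal basis of $\LL$. We sort them into blocks according to the values of $n$ and $k=l+j$. For $n\ge0$ and $0\le k\le n+m$, the block $(n,k)$ consists of the fields
\[
\bE^j_{n,k}:=Z^{n,k-j}\,\be_j,\qquad \max(0,k-n)\le j\le\min(m,k).
\]
Every sum over $j$ below is taken over this nonempty range. Put
\[
\bS_{n,k}:=\sum_j\binom mj\bE^j_{n,k},\qquad
\alpha^{(m)}_{n,k}:=\sum_j\binom mj\le2^m,\qquad
\kappa_n:=\frac{2^m\pi}{n+1}.
\]
Fields from different blocks are orthogonal. Within a block, \eqref{ej} and Theorem~\ref{th1} give
\begin{equation}\label{norms}
\|\bE^j_{n,k}\|^2=\kappa_n\binom mj^{-1},\qquad
\ip{\bE^j_{n,k}}{\bS_{n,k}}=\kappa_n,\qquad
\|\bS_{n,k}\|^2=\kappa_n\,\alpha^{(m)}_{n,k}.
\end{equation}
In the data space we use the functions
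\[
g_{n,k}(\beta,\varphi):=e^{\ii(n+m-2k)\varphi}\,h_n(\gamma).
\]
Integration in the variables $(\gamma,\varphi)$ shows that they are orthogonal and that $\|g_{n,k}\|^2=2\pi^2$.

\begin{lemma}\label{lem2}
For every $\ba\in\LL$,
\begin{equation}\label{main}
\D_m\ba=\frac{2}{2^m\pi}\sum_{n=0}^\infty\sum_{k=0}^{n+m}\ip{\ba}{\bS_{n,k}}\,g_{n,k}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are bounded operators, the left by \eqref{bound} and the right by Bessel's inequality, since $\|\bS_{n,k}\|^2\le4^m\pi$. Both send the basis field $\bE^j_{n,k}$ to $\frac2{n+1}g_{n,k}$, the left by \eqref{shift} and Theorem~\ref{th2}, the right by \eqref{norms}.
\end{proof}

\begin{lemma}\label{lem3}
The fields $\bS_{n,k}$ form an orthogonal basis of $\bH$.
\end{lemma}

\begin{proof}
If $\bv$ is smooth and compactly supported, then $\D_md\bv=0$ by \eqref{ftc}, so all coefficients $\ip{d\bv}{\bS_{n,k}}$ in \eqref{main} vanish. Thus $\bS_{n,k}\in\bH$.

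Conversely, let $\ba\in\bH$. By \eqref{key}, neighbouring members of a block satisfy
\[
\bE^j_{n,k}-\bE^{j+1}_{n,k}=d\big(X^{n,k-j}\,w^{m-1-j}\,\overline w^{\,j}\big).
\]
Hence, by Lemma~\ref{lem1}, the number $c_{n,k}=\kappa_n^{-1}\ip{\ba}{\bE^j_{n,k}}$ does not depend on $j$. By \eqref{norms}, the expansion of $\ba$ in the basis $\bE^j_{n,k}$ is
\[
\ba=\sum_{n,k}\sum_j c_{n,k}\binom mj\bE^j_{n,k}=\sum_{n,k}c_{n,k}\,\bS_{n,k}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem2} and~\ref{lem3} give the SVD in complex form. It remains to normalize and to take real and imaginary parts. Let $0\le k\le[\frac{n+m}2]$ and $\nu=n+m-2k$. Put $\varepsilon=2$ if $\nu>0$ and $\varepsilon=1$ if $\nu=0$. Define
\[
\bs^{(+m)}_{n,k}:=(-1)^n\varepsilon\Re\bS_{n,k},\qquad
\bs^{(-m)}_{n,k}:=\varepsilon\Im\bS_{n,k}.
\]
These are the fields of \cite[Section 5]{KB04}. Indeed, the column $(A_m,\dots,A_0)$ of complex components used there denotes the field $\sum_{p=0}^m\binom mpA_{m-p}\be_p$. So $\bS_{n,k}$ is the column $(Z^{n,k},\dots,Z^{n,k-m})$, with entries out of range set to zero, and $\overline{\bS_{n,k}}$ is the conjugate column in reverse order. Define also
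\begin{align*}
f^{(+m)}_{n,k}(\beta,\varphi)&:=\frac{\sqrt{\varepsilon/2}}{\pi}
\begin{cases}\cos[(n+1)(\beta-\varphi)]\cos\nu\varphi,& n\text{ even},\\
\sin[(n+1)(\beta-\varphi)]\sin\nu\varphi,& n\text{ odd},\end{cases}\\
f^{(-m)}_{n,k}(\beta,\varphi)&:=\frac{\sqrt{\varepsilon/2}}{\pi}
\begin{cases}\cos[(n+1)(\beta-\varphi)]\sin\nu\varphi,& n\text{ even},\\
\sin[(n+1)(\beta-\varphi)]\cos\nu\varphi,& n\text{ odd}.\end{cases}
\end{align*}
When $\nu=0$, the field and the function with superscript $(-m)$ are discarded for even $n$, and those with superscript $(+m)$ are discarded for odd $n$. A star on a sum records this convention.

\begin{theorem}[Kazantsev and Bukhgeim]\label{th3}
For every $m\ge0$ the operator $\D_m$ is compact, its kernel is $\bH^\perp$, and its singular values are
\[
\sigma^{(m)}_{n,k}=\sqrt{\frac{8\pi}{(n+1)2^m}\,\alpha^{(m)}_{n,k}},
\qquad n\ge0,\quad 0\le k\le\Big[\frac{n+m}2\Big].
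\]
The fields $\bs^{(\pm m)}_{n,k}$ form an orthogonal basis of the real solenoidal fields, with $\|\bs^{(\pm m)}_{n,k}\|^2=\varepsilon\kappa_n\alpha^{(m)}_{n,k}$, and the functions $f^{(\pm m)}_{n,k}$ are orthonormal. If the orthogonal projection of a real field $\ba\in\LL$ onto $\bH$ is
\[
\sum_{n=0}^\infty\ \sideset{}{^*}\sum_{k=0}^{[\frac{n+m}2]}
\Bigg(a_{n,k}\frac{\bs^{(+m)}_{n,k}}{\|\bs^{(+m)}_{n,k}\|}
+b_{n,k}\frac{\bs^{(-m)}_{n,k}}{\|\bs^{(-m)}_{n,k}\|}\Bigg),
\]
then
\begin{equation}\label{svd}
\D_m\ba=\sum_{n=0}^\infty\ \sideset{}{^*}\sum_{k=0}^{[\frac{n+m}2]}
\sigma^{(m)}_{n,k}\Big(a_{n,k}f^{(+m)}_{n,k}+b_{n,k}f^{(-m)}_{n,k}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\bU_{n,k}=\bS_{n,k}/\|\bS_{n,k}\|$ and $V_{n,k}=g_{n,k}/(\sqrt2\,\pi)$ for $0\le k\le n+m$. In terms of these orthonormal systems, \eqref{main} is an SVD with singular values
\[
\frac2{2^m\pi}\,\|\bS_{n,k}\|\,\|g_{n,k}\|
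=\frac2{2^m\pi}\sqrt{2\pi^2\kappa_n\alpha^{(m)}_{n,k}}
=\sqrt{\frac{8\pi}{(n+1)2^m}\,\alpha^{(m)}_{n,k}} .
\]
They are positive and at most $\sqrt{8\pi/(n+1)}$. So $\D_m$ is compact, and by Lemma~\ref{lem3} its kernel is $\bH^\perp$.

Since $\overline{\be_j}=\be_{m-j}$, $\overline{Z^{n,l}}=(-1)^nZ^{n,n-l}$ and $\overline{h_n}=(-1)^nh_n$, we have
\[
\overline{\bU_{n,k}}=(-1)^n\bU_{n,n+m-k},\qquad \overline{V_{n,k}}=(-1)^nV_{n,n+m-k}.
\]
If $\nu>0$, then $\bU_{n,k}$ is orthogonal to its conjugate. Hence $\sqrt2\Re\bU_{n,k}$, $\sqrt2\Im\bU_{n,k}$ is an orthonormal pair with the same span as $\bU_{n,k}$, $\bU_{n,n+m-k}$. If $\nu=0$, then $\bU_{n,k}$ is real for even $n$ and purely imaginary for odd $n$, so the discarded part is zero and the other has norm one. The same holds for $V_{n,k}$. This gives the stated norms, and shows that the fields
\[
\frac{\bs^{(+m)}_{n,k}}{\|\bs^{(+m)}_{n,k}\|}=(-1)^n\sqrt\varepsilon\,\Re\bU_{n,k},\qquad
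\frac{\bs^{(-m)}_{n,k}}{\|\bs^{(-m)}_{n,k}\|}=\sqrt\varepsilon\,\Im\bU_{n,k}
\]
form a real orthonormal basis of $\bH$, while the functions
\[
f^{(+m)}_{n,k}=(-1)^n\sqrt\varepsilon\,\Re V_{n,k},\qquad
f^{(-m)}_{n,k}=\sqrt\varepsilon\,\Im V_{n,k}
\]
are orthonormal. The operator $\D_m$ commutes with conjugation. Taking real and imaginary parts in $\D_m\bU_{n,k}=\sigma^{(m)}_{n,k}V_{n,k}$ and using continuity, we obtain \eqref{svd}.
\end{proof}

\begin{remark}
The auxiliary statements of \cite{KB04} now follow. A polynomial field of degree at most $N$ is orthogonal to all blocks with $n>N$. So the solenoidal ones have the basis $\{\bS_{n,k}:n\le N\}$ of $(N+1)(N+2+2m)/2$ elements, and polynomial solenoidal fields are dense in $\bH$.

For $m\ge1$ the kernel $\bH^\perp$ is the closure of the fields $d\bv$ with $\bv$ smooth and compactly supported. Multiplication of polynomials in $\theta$ by $\xi\cdot\theta$ is injective for $\xi\ne0$, so Plancherel's theorem and Poincar\'e's inequality give $\|\bv\|_{H^1}\le C\|d\bv\|$ for such $\bv$. Hence $\ker\D_m=d\mathbf H^1_0(\mathbb D;\mathbf S_{m-1})$.
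\end{remark}

\begin{example}
Let $m=n=k=1$. The block consists of $-\overline z\,dz$ and $z\,d\overline z$. Their difference is the potential field $d\rho$, and their sum is $\ii\,\bs^{(-1)}_{1,1}$, where $\bs^{(-1)}_{1,1}=2(x^2dx^1-x^1dx^2)$. For this field the integrand in \eqref{fan} is the constant $2\sin\gamma$, so the transform is $2\sin2\gamma$. The squared norms of the field and of its transform are $2\pi$ and $8\pi^2$, in agreement with $\sigma^{(1)}_{1,1}=\sqrt{4\pi}$.
\end{example}

\begin{example}
If $m\le k\le n$, the block contains all $j=0,\dots,m$. Then $\alpha^{(m)}_{n,k}=2^m$, and the singular value equals the scalar one, $\sqrt{8\pi/(n+1)}$. Smaller values come only from truncated blocks. For $m=2$ these have $\alpha^{(2)}_{n,k}=1$, $2$ or $3$, which gives $(n+1)(\sigma^{(2)}_{n,k})^2=2\pi$, $4\pi$ or $6\pi$.
\end{example}

\section{Conclusion}

The SVD of the fan-beam transform has been derived for every rank from the Rodrigues formula \eqref{rod}. Integration by parts over the disc gives an orthogonal basis of all tensor fields, and identity \eqref{key} shows that each block of this basis spans a single line modulo potential fields. The singular field $\bS_{n,k}$ is the direction in the block orthogonal to these potential fields, and the binomial sum $\alpha^{(m)}_{n,k}$ in the singular value comes from its squared length.

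\begin{thebibliography}{99}

\bibitem{Corm}
A.M.~Cormack, Representation of a function by its line integrals, with some radiological applications. II.
{\it J. Appl. Phys.} (1964) {\bf 35}, 2908--2913.

\bibitem{DELS}
E.Yu.~Derevtsov, A.V.~Efimov, A.K.~Louis, and T.~Schuster, Singular value decomposition and its application to numerical inversion for ray transforms in 2D vector tomography.
{\it J. Inverse Ill-Posed Probl.} (2011) {\bf 19}, 689--715.

\bibitem{DP}
E.Yu.~Derevtsov and A.P.~Polyakova, An application of the SVD-method to the problem of integral geometry of 2-tensor fields.
{\it Vestn. Novosib. Gos. Univ., Ser. Mat. Mekh. Inform.} (2012) {\bf 12}, No.\,3, 73--94 (in Russian).

\bibitem{DX}
C.F.~Dunkl and Y.~Xu, {\it Orthogonal Polynomials of Several Variables}, 2nd ed.
Cambridge University Press, 2014.

\bibitem{KM}
J.~Kay and F.~Monard, Singularly weighted X-ray tensor tomography.
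Preprint (2025), arXiv:2511.08871.

\bibitem{KB04}
S.G.~Kazantsev and A.A.~Bukhgeim, Singular value decomposition for the 2D fan-beam Radon transform of tensor fields.
{\it J. Inverse Ill-Posed Probl.} (2004) {\bf 12}, No.\,3, 245--278; arXiv:math/0404442.

\bibitem{KB06}
S.G.~Kazantsev and A.A.~Bukhgeim, The Chebyshev ridge polynomials in 2D tensor tomography.
{\it J. Inverse Ill-Posed Probl.} (2006) {\bf 14}, No.\,2, 157--188.

\bibitem{Louis}
A.K.~Louis, Orthogonal function series expansions and the null space of the Radon transform.
{\it SIAM J. Math. Anal.} (1984) {\bf 15}, 621--633.

\bibitem{Marr}
R.B.~Marr, On the reconstruction of a function on a circular domain from a sampling of its line integrals.
{\it J. Math. Anal. Appl.} (1974) {\bf 45}, 357--374.

\bibitem{Mon16}
F.~Monard, Efficient tensor tomography in fan-beam coordinates.
{\it Inverse Probl. Imaging} (2016) {\bf 10}, 433--459; arXiv:1510.05132.

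\bibitem{Mon20}
F.~Monard, Functional relations, sharp mapping properties and regularization of the X-ray transform on disks of constant curvature.
{\it SIAM J. Math. Anal.} (2020) {\bf 52}, 5675--5702; arXiv:1910.13691.

\bibitem{Shar}
V.A.~Sharafutdinov, {\it Integral Geometry of Tensor Fields.} VSP, Utrecht, 1994.

\bibitem{Wu}
A.~W\"unsche, Generalized Zernike or disc polynomials.
{\it J. Comput. Appl. Math.} (2005) {\bf 174}, 135--163.

\bibitem{Xu}
Y.~Xu, Reconstruction from Radon projections and orthogonal expansion on a ball.
{\it J. Phys. A} (2007) {\bf 40}, 7239--7253; arXiv:0705.1984.

\end{thebibliography}

\end{document}
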